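# Static Pricing: A Short Proof of the Universal Guarantee for Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm rents out $C$ identical units to price-sensitive customers, who arrive according to a Poisson process, keep a unit for an exponential time, and leave if none is free. Besbes, Elmachtoub and Sun proved that one fixed price secures $15/19\approx 78.9\%$ of the profit, the market share and the service level of an optimal dynamic policy, all at once. We give a short, self-contained proof. Earlier proofs write the service level of the fixed price in closed form and then search for the worst case. We instead add four balance equations with weights $15,\ 11-t,\ 8-t,\ 4$, where $t=4/(C-1)$. The guarantee then follows from $(C-3)^2\ge 0$.

## 1. Introduction

A rental car, a hotel room and a repairable spare part all return to the seller after use. The best price for such a *reusable resource* generally moves with the number of units on hand, yet many sellers prefer to post one price and leave it. Besbes, Elmachtoub and Sun (2022) showed that this preference has a bounded cost. Whatever the capacity, the demand and the service rate, some static price retains $15/19$ of each of the three metrics that the seller cares about.

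The statement involves no parameters, but its known proofs solve a minimization problem over the load and the capacity. This paper asks: *can the constant $15/19$ be read directly from the balance equations?*

We work in the original model and analyze the original static price. Our contributions are as follows.

- We prove the full guarantee by taking one linear combination of four balance equations. The same computation covers every load and every $C\ge2$, and $C=1$ takes one line. It uses no formula for the stationary distribution, no derivative, no monotonicity lemma and no structural property of the optimal policy.
- The computation explains why three units are the worst case: its slack contains the factor $(C-3)^2$.
- With other weights, the same argument recovers the capacity-dependent guarantee of Elmachtoub and Shi (2023) in this model.

### 1.1 Literature review

Gans and Savin (2007) showed that static prices are nearly optimal in large rental systems, and Levi and Radovanović (2010) obtained a guarantee of $1/2$ for static admission control at every scale. Related guarantees are known for vehicle networks (Benjaafar and Shen 2023) and for queues (Bergquist and Elmachtoub 2026).

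The theorem proved here is Theorem 1 of Besbes et al. (2022). They average the optimal arrival rate over the times when a unit is available, and use Jensen's inequality to reduce all three metrics to a ratio of service levels. They then bound this ratio as a rational function of $C$ variables. For $C\le3$ they expand it. For $C\ge4$ they truncate it and prove three lemmas, one of which relies on the monotonicity of optimal prices.

Closest to our work are the proofs of Elmachtoub and Shi (2023, 2026), which are the simplest we know. Their results also cover general service times, together with several customer classes in the first paper and networks in the second. They observe that Little's law supplies the only information needed about the dynamic policy. Specialized to the present model, their argument then has three more stages.

1. Express the ratio of service levels through the Erlang formula.
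2. Prove two monotonicity properties of this ratio, which place the worst case at load $C-1$ (Lemmas 3 and 4 of the 2026 paper). This gives the guarantee
$$G(C)=1-\frac{(C-1)^C/C!}{\sum_{i=0}^{C}(C-1)^i/i!}.$$
3. Show that $G(C)\ge G(3)=15/19$ for every $C$.

We keep the static price and the Jensen step of Besbes et al. We also keep the Little's law inequality of Elmachtoub and Shi (2026, Lemma 2), and we center our computation at their worst-case load $C-1$. Both borrowed steps are proved again below. The new part is Step 3 of Section 3.1, which replaces all three stages above. Bounding performance by linear combinations of steady-state equations is itself a classical method; see Bertsimas et al. (1994) and Kumar and Kumar (1994).

### 1.2 Organization

Section 2 sets up the model, and Section 3 states and proves the guarantee. Section 4, which is not needed for that proof, derives the capacity-dependent bound. The appendix treats benchmarks that lose money or are not stationary.

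## 2. Model and Preliminaries

### 2.1 Pricing model

The firm owns $C\ge1$ units. Potential customers arrive according to a Poisson process of rate $\Lambda$ and have independent valuations. Choosing a price is equivalent to choosing the rate $\lambda\in[0,\Lambda]$ of customers willing to buy, and $p(\lambda)$ denotes the corresponding price. A sale costs the firm $c$ and occupies one unit for an independent exponential time of rate $\mu>0$. Customers who find no free unit are lost.

As in Besbes et al. (2022), the profit rate
$$r(\lambda)=\lambda\,(p(\lambda)-c)$$
is assumed concave on $[0,\Lambda]$. One may take $r(0)$ to be either $0$ or the limit of $r$ at $0$. In both cases $r(0)\ge0$.

### 2.2 Performance metrics

A policy $\pi$ chooses the rate $\lambda(u)$ at time $u$ without knowledge of the future. It is *static* if this rate is constant. Let $Q(u)$ be the number of free units. The profit $\mathcal P^\pi$, the market share $\mathcal{MS}^\pi$ and the service level $\mathcal{SL}^\pi$ are the values of
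$$\liminf_{T\to\infty}\frac1T\,\mathbb E\int_0^T f(\lambda(u))\,\mathbf 1\{Q(u)>0\}\,du \tag{1}$$
for $f(\lambda)=r(\lambda)$, $f(\lambda)=\lambda$ and $f(\lambda)=1$, respectively. The benchmark $\pi^*$ maximizes $\alpha_1\mathcal P^\pi+\alpha_2\mathcal{MS}^\pi+\alpha_3\mathcal{SL}^\pi$ for given weights $\alpha_j\ge0$.

### 2.3 Balance equations of the benchmark

Following Besbes et al. (2022), we take $\pi^*$ to be stationary. Appendix A.2 shows how to do without this standard reduction.

A stationary policy uses a rate $\lambda_i$ when $i\ge1$ units are free, so $Q$ is a birth–death chain on $\{0,\dots,C\}$. State $C$ can be reached from every state. The chain therefore has a unique stationary distribution $(\mathbb P_i)$, and $\mathbb P_C>0$. Equating the flows between neighboring states gives
$$(C-i)\,\mu\,\mathbb P_i=\lambda_{i+1}\,\mathbb P_{i+1},\qquad i=0,\dots,C-1. \tag{2}$$
The metrics become
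$$\mathcal P^\pi=\sum_{i=1}^C r(\lambda_i)\,\mathbb P_i,\qquad \mathcal{MS}^\pi=\sum_{i=1}^C\lambda_i\,\mathbb P_i,\qquad \mathcal{SL}^\pi=\sum_{i=1}^C\mathbb P_i .$$

## 3. Static Pricing Guarantee for All Three Objectives

**Theorem 1** (Besbes, Elmachtoub and Sun). *In every instance there is a static policy $\pi^s$ such that*
$$\mathcal P^{\pi^s}\ge\tfrac{15}{19}\,\mathcal P^{\pi^*},\qquad \mathcal{MS}^{\pi^s}\ge\tfrac{15}{19}\,\mathcal{MS}^{\pi^*},\qquad \mathcal{SL}^{\pi^s}\ge\tfrac{15}{19}\,\mathcal{SL}^{\pi^*}.$$

The original paper writes these inequalities as ratios, which presumes that the benchmark's profit is positive. Accordingly, we assume $\mathcal P^{\pi^*}\ge0$ in the main text. Appendix A.1 deduces the remaining case in a few lines.

Let $\lambda_i^*$ and $\mathbb P_i^*$ be the rates and stationary probabilities of $\pi^*$. Its service level and the static rate of Besbes et al. are
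$$A=\sum_{i=1}^C\mathbb P_i^*\in(0,1],\qquad \tilde\lambda=\frac1A\sum_{i=1}^C\lambda_i^*\,\mathbb P_i^* .$$
Let $\pi^s$ use the constant rate $\tilde\lambda$. Write $\rho=\tilde\lambda/\mu$ for its load, $q_0,\dots,q_C$ for its stationary probabilities, and $S=1-q_0$ for its service level.

### 3.1 Proof of Theorem 1

The first step reduces the theorem to a comparison of $S$ with $A$. The second bounds the load, and the third makes the comparison.

**Step 1.** Jensen's inequality, with weights $\mathbb P_i^*/A$, gives $\mathcal P^{\pi^*}\le A\,r(\tilde\lambda)$. In particular $r(\tilde\lambda)\ge0$. Coordinate by coordinate,
$$
\begin{aligned}
(\mathcal P^{\pi^*},\mathcal{MS}^{\pi^*},\mathcal{SL}^{\pi^*})&\le A\cdot(r(\tilde\lambda),\tilde\lambda,1),\\
(\mathcal P^{\pi^s},\mathcal{MS}^{\pi^s},\mathcal{SL}^{\pi^s})&= S\cdot(r(\tilde\lambda),\tilde\lambda,1).
\end{aligned}\tag{3}
$$
It therefore suffices to show that $S\ge\frac{15}{19}A$.

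**Step 2.** Summing the equations (2) for $\pi^*$ gives
$$\rho A=\sum_{i=0}^C(C-i)\,\mathbb P_i^*=C-\sum_{i=1}^C i\,\mathbb P_i^*\le C-A,$$
that is,
$$\rho+1\le C/A. \tag{4}$$
If $C=1$, then $q_0=\rho q_1$, so $S=1/(\rho+1)\ge A$ and we are done.

**Step 3.** Let $C\ge2$, and set $q_i=0$ for $i>C$. For $\pi^s$, equation (2) reads $(C-i)q_i=\rho q_{i+1}$. This holds for all $i\ge0$, since both sides vanish when $i\ge C$. Subtracting $(C-1)q_{i+1}$ and using (4), we get
$$(C-i)\,q_i-(C-1)\,q_{i+1}\ \le\ C\Big(\frac1A-1\Big)q_{i+1}. \tag{5}$$

Put $t=4/(C-1)$, and add the inequalities (5) for $i=0,1,2,3$ with the weights
$$15,\qquad 11-t,\qquad 8-t,\qquad 4.$$
These weights lie in $[0,15]$ and $A\le1$, so the right side of the sum is at most $15C(1/A-1)S$. On the left side, the coefficients are
$$
\begin{aligned}
q_0:&\quad 15C,\\
q_1:&\quad (11-t)(C-1)-15(C-1)=-4C,\\
q_2:&\quad (8-t)(C-2)-(11-t)(C-1)=-4C+\frac{(C-3)^2}{C-1},\\
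q_3:&\quad 4(C-3)-(8-t)(C-1)=-4C,\\
q_4:&\quad -4(C-1)=-4C+4 .
\end{aligned}
$$
Each of the last four is at least $-4C$, so the left side is at least $15C(1-S)-4CS$. After division by $C$,
$$15(1-S)-4S\le15\Big(\frac1A-1\Big)S .$$
Hence
$$15\ \le\ 15\,\frac SA+4S\ \le\ 19\,\frac SA. \qquad\blacksquare$$

### 3.2 Tightness of analysis

Every inequality in Step 3 is an equality when $C=3$, $A=1$ and $\rho=2$. In that case $(q_0,q_1,q_2,q_3)=(4,6,6,3)/19$.

The example of Besbes et al. (2022) approaches this point. Take $C=3$ and $(\lambda_1^*,\lambda_2^*,\lambda_3^*)=(0,\Lambda,\Lambda)$. The last unit is never sold, so $A=1$ and the policy is optimal for the service level objective. With $x=\Lambda/\mu$, equation (2) shows that $(\mathbb P_1^*,\mathbb P_2^*,\mathbb P_3^*)$ is proportional to $(x^2,2x,2)$. As $x\to\infty$,
$$\rho=\frac{2x^2+2x}{x^2+2x+2}\to2\qquad\text{and}\qquad \frac SA\to\frac{15}{19}.$$
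So the constant cannot be improved for the rate $\tilde\lambda$. Elmachtoub and Shi (2026, Theorem 1) show that it cannot be improved for the best static price either.

## 4. Sharpening the Bound for a Fixed Capacity

Four balance equations suffice for the universal constant. Using all $C$ of them gives the bound $G(C)$ of Elmachtoub and Shi (2023), with a small gain when $A<1$. It also shows where the weights in Step 3 come from.

**Theorem 2.** *Let $C\ge2$ and $W=\sum_{k=1}^C\frac{C!}{(C-k)!\,(C-1)^k}$. Then*
$$\frac SA\ \ge\ \frac{W}{W+A}\ \ge\ \frac W{W+1}=G(C).$$

By (3), the bound carries over to all three metrics. The proof chooses weights that give $q_1,\dots,q_C$ exactly the same coefficient.

*Proof of Theorem 2.* Set $w_C=0$ and define
$$(C-1)\,w_{i-1}=C+(C-i)\,w_i,\qquad i=C,\dots,1 .$$
Unrolling the recursion gives $w_0=W$. For $1\le i\le C-1$,
$$(C-1)(w_{i-1}-w_i)=(C-i)w_i-(C-i-1)w_{i+1},$$
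so backward induction from $w_{C-1}>w_C=0$ gives $W=w_0\ge\dots\ge w_C=0$.

Add the inequalities (5) for $i=0,\dots,C-1$ with the weights $w_i$. On the left, $q_0$ has coefficient $CW$ and each of $q_1,\dots,q_C$ has coefficient $-C$. The right side is at most $CW(1/A-1)S$. Thus
$$W(1-S)-S\le W\Big(\frac1A-1\Big)S,$$
which rearranges to $W\le(W+A)\,S/A$. $\blacksquare$

For $C=3$ these weights are $(15,9,6)/4$. The weights of Step 3 extend $(15,9,6)$ to every capacity, which is why no minimization of $G(C)$ is needed there.

## 5. Conclusion

The $15/19$ guarantee follows from Jensen's inequality, a count of the busy units, and one weighted sum of four balance equations. The proof never uses the optimality of the benchmark. The sharper guarantees for profit alone, such as the $95.5\%$ bound of Besbes et al. (2022) for two units and linear demand, rest on further assumptions and are not treated here. It would be interesting to know whether those guarantees, or the network guarantee of Elmachtoub and Shi (2026), have equally short linear proofs.

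## Appendix A. Additional Proofs

### A.1 Benchmarks with negative profit

Let $\kappa=15/19$. Neither (3) nor the bound $S\ge\kappa A$ depends on the sign of the profit, and together they prove Theorem 1 whenever $r(\tilde\lambda)\ge0$. Suppose that $r(\tilde\lambda)<0$, so that $\tilde\lambda>0$.

Let $S(\lambda)$ be the service level of the static rate $\lambda$. By (2), its stationary probabilities are proportional to $(\lambda/\mu)^{C-i}/(C-i)!$, so $S(\lambda)$ is continuous. The market share $\lambda S(\lambda)$ is $0$ at $\lambda=0$ and at least $\kappa A\tilde\lambda$ at $\lambda=\tilde\lambda$. Choose $\lambda\in(0,\tilde\lambda]$ with
$$\lambda S(\lambda)=\kappa A\tilde\lambda .$$
Then $S(\lambda)\ge\kappa A$. Concavity and $r(0)\ge0$ give $r(\lambda)\ge(\lambda/\tilde\lambda)\,r(\tilde\lambda)$, and hence $S(\lambda)\,r(\lambda)\ge\kappa A\,r(\tilde\lambda)$. By the first line of (3), the static rate $\lambda$ satisfies all three inequalities of Theorem 1. $\blacksquare$

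### A.2 Benchmarks that are not stationary

Adopt the usual convention that $r$ is continuous at the endpoints of $[0,\Lambda]$, and let $\pi^*$ be any non-anticipating policy. The proofs above need only numbers $A\in(0,1]$ and $\tilde\lambda\in[0,\Lambda]$ that satisfy (4) and the first line of (3). We construct such numbers.

Let $R_T$, $M_T$ and $A_T$ be the averages in (1) over $[0,T]$ for profit, market share and service level. The expected number of sales by time $T$ is $TM_T$, and the expected number of returns is $\mu\,\mathbb E\int_0^T(C-Q(u))\,du$. These differ by at most $C$. Since $C\,\mathbf 1\{Q=0\}\le C-Q\le C-\mathbf 1\{Q>0\}$,
$$\mu C(1-A_T)-\frac CT\ \le\ M_T\ \le\ \mu(C-A_T)+\frac CT .$$

Choose a sequence $T\to\infty$ along which $(A_T,M_T)$ converges to some $(A,M)$. The left inequality and $M\le\Lambda A$ force $A>0$. Set $\tilde\lambda=M/A\in[0,\Lambda]$. The right inequality then gives (4). Jensen's inequality gives $R_T\le A_T\,r(M_T/A_T)$, and this bound tends to $A\,r(\tilde\lambda)$ along the sequence. Each metric is a lower limit, so the first line of (3) follows. $\blacksquare$
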